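\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}

\title{An elementary proof of the $L^\infty$ bounds for spectral projectors on shrinking intervals: spheres of revolution and the Euclidean disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chabert and Colin de Verdi\`ere bounded the $L^2\to L^\infty$ norm of the spectral projector of $\sqrt{-\Delta}$ on $[\lambda-\lambda^{-1/3},\lambda+\lambda^{-1/3}]$ for generic simple spheres of revolution and for the Euclidean disk. We give a short proof of their theorems, with the same exponents. In conformal coordinates, the radial parts of the eigenfunctions in this interval are approximate eigenfunctions of a single operator on the line. Hence they are almost orthogonal, and a Bessel inequality controls together all those which have a caustic near a given point. The others are bounded by convexity or by integration by parts. We need no microlocal analysis, no Airy or Bessel functions, and no information on the spectrum except the number of eigenvalues in the interval. The argument also covers the equator.
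\end{abstract}

\section{Introduction}

Consider the Laplace--Beltrami operator $\Delta$ of a compact Riemannian surface $M$, with the Dirichlet or the Neumann condition if there is a boundary. We write $\lambda_j$ for the eigenvalues of $\sqrt{-\Delta}$, repeated with multiplicity, and $N(\lambda):=\#\{j:\lambda_j\leq\lambda\}$.

\begin{definition}
For $\lambda,\delta>0$, we denote by $P_{\lambda,\delta}$ the orthogonal projector of $L^2(M)$ onto the span of the eigenfunctions with $|\lambda_j-\lambda|\leq\delta$.
\end{definition}

On a closed surface, $\|P_{\lambda,1}\|_{L^2\to L^\infty}=O(\lambda^{1/2})$ by \cite{Hor}. Whether a smaller $\delta$ gives a smaller norm depends on the geometry, see the survey \cite{Ger}. Chabert and Colin de Verdi\`ere \cite{CC} gained a power of $\lambda$, with $\delta=\lambda^{-1/3}$, in two rotationally symmetric cases. The purpose of this article is to prove their results by elementary means.

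\subsection{Results for the spheres of revolution and the disk}

\begin{definition}
A {\rm metric of revolution} on the $2$-sphere $\sphere$ is a smooth metric equal to $ds^2+a(s)^2d\theta^2$ away from the poles, where $a$ is smooth on $[0,L]$, positive inside and zero at both ends. It is {\rm simple} if the only critical point of $a$ is a nondegenerate maximum; the corresponding parallel is the {\rm equator}. It is {\rm generic} if, for some constant $c$,
\begin{equation}\label{generic}
N(\lambda)=c\lambda^2+O(\lambda^{2/3}).
\end{equation}
\end{definition}

This terminology is that of \cite{CC}, and the word ``generic'' is justified by \cite{CdV80}.

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{main}
Let $\sphere$ carry a simple and generic metric of revolution, and let $K$ be a compact set which avoids the poles and the equator. Then, for $\lambda\geq1$,\footnote{Here $A\lesssim_K B$ means $A\leq CB$, with $C$ depending only on the surface and on $K$. The range is printed as $\lambda>0$ in \cite{CC}, but $\lambda$ must stay away from $0$, since the interval contains the eigenvalue $0$ when $\lambda\leq 1$.}
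\[
\|P_{\lambda,\lambda^{-1/3}}\|_{L^2(\sphere)\to L^\infty(K)}\lesssim_K\lambda^{\frac12-\frac1{12}}.
\]
\end{theorem}

For the closed unit disk $\D\subset\R^2$, with center $O$, the hypothesis \eqref{generic} is replaced by the known Weyl law
\begin{equation}\label{weyldisk}
N(\lambda)=\frac{\lambda^2}4\mp\frac\lambda2+O(\lambda^{2/3}).
\end{equation}
The minus sign corresponds to the Dirichlet condition (\cite{KF}, \cite[Theorem 1]{CdV11}), which is the case written out in \cite{CC}. The plus sign corresponds to the Neumann condition (see \cite{GJWY}, where a smaller remainder is obtained).

\begin{theorem}[{\cite[Theorem 1.2]{CC}}]\label{main2}
Let $K\subset\D\setminus\{O\}$ be compact and $\lambda\geq1$. The following bounds hold for either boundary condition.
\begin{itemize}
\item If $K\cap\partial\D=\emptyset$, then $\|P_{\lambda,\lambda^{-1/3}}\|_{L^2(\D)\to L^\infty(K)}\lesssim_K\lambda^{\frac12-\frac1{12}}$.
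\item In all cases, $\|P_{\lambda,\lambda^{-1/3}}\|_{L^2(\D)\to L^\infty(K)}\lesssim_K\lambda^{\frac12-\frac1{18}}$.
\end{itemize}
\end{theorem}

\begin{remark}
A different choice of one parameter in the proof shows that, in Theorem \ref{main}, the metric need not be simple and $K$ may meet the equator. See Appendix \ref{app}.
\end{remark}

\subsection{Separation of variables in conformal coordinates}\label{sec:sep}

Put $t=\int ds/a(s)$ on the sphere and $t=\log r$ on the disk. Away from the poles or the center, the metric becomes
\[
w(t)\,(dt^2+d\theta^2),\qquad t\in I.
\]
For the disk, $I=(-\infty,0]$ and $w=e^{2t}$. For the sphere, $w=a^2$, and $I=\R$ because $1/a$ is integrable at neither end of $[0,L]$; moreover $dw/dt=2a^2a'(s)$. In both cases $w$ is positive, bounded and Lipschitz.

Since $\Delta$ commutes with rotations, it has an orthonormal eigenbasis $\phi_j=(2\pi)^{-1/2}u_j(t)e^{in_j\theta}$, with $n_j\in\Z$ and $u_j$ real. The eigenvalue equation reads
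\begin{equation}\label{ode}
u_j''+(\lambda_j^2w-n_j^2)\,u_j=0.
\end{equation}
Computing $\int_M\phi_j\overline{\phi_k}$ and $\int_M\nabla\phi_j\cdot\nabla\overline{\phi_k}$ in these coordinates, we find that, whenever $n_j=n_k=n$,
\begin{equation}\label{orth}
\int_I u_ju_k\,w\,dt=\delta_{jk},\qquad \int_I(u_j'u_k'+n^2u_ju_k)\,dt=\lambda_j^2\delta_{jk}.
\end{equation}
Let $J:=\{j:|\lambda_j-\lambda|\leq\lambda^{-1/3}\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{norm}
\|P_{\lambda,\lambda^{-1/3}}\|^2_{L^2(M)\to L^\infty(K)}\leq\sup_{x\in K}\sum_{j\in J}|\phi_j(x)|^2 .
\end{equation}
We use the Weyl laws \eqref{generic} and \eqref{weyldisk} only through their consequence
\begin{equation}\label{count}
\#J\lesssim\lambda^{2/3}.
\end{equation}

\subsection{Earlier results}

For a class of simple surfaces of revolution, Chabert \cite{Cha25} obtained the optimal bound $(\lambda\delta)^{1/2}$ away from the poles when $\delta>\lambda^{-1/32}$. Theorem \ref{main} treats a much thinner interval, with a bound which is not expected to be optimal.

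The proof in \cite{CC} starts from \eqref{norm} and \eqref{count}, and sorts the $\phi_j$ by the distance from $x$ to their caustic. We keep this starting point. That proof then describes each $\phi_j$ as a Lagrangian oscillatory function, applies the Airy normal form at a fold \cite{GS}, and separates the caustics using the asymptotics of the joint spectrum \cite{CdV80}. Near $\partial\D$ it needs a further analysis, based on uniform asymptotics of Bessel functions and of their zeros. None of these steps occurs below. The method of \cite{CC} has since been adapted to $L^4$ norms in \cite{Cha26}. It is also intended for general quantum integrable surfaces, whereas ours depends on separation of variables.

For bounds on individual joint eigenfunctions of surfaces of revolution, see \cite{BDWZ}. Sums $\sum|\phi_j|^2$ over orthonormal systems in a spectral cluster are estimated in \cite{FS}, and their restrictions to curves in \cite{JWX}, by means of oscillatory integral operators.

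Our tools are classical. The model for Lemma \ref{bessel} is the orthogonality of the Legendre functions of equal degree and different orders with respect to $dx/(1-x^2)$ \cite[\S14.17]{DLMF}; this is the measure $dt$ of the round sphere. The test function in Lemma \ref{allowed} is the Liouville--Green approximation \cite[Chapter 6]{Olv}. Convexity in a forbidden region is a standard device, and the energy in Lemma \ref{energy} is a variant of Sonin's function \cite[\S7.31]{Sze}. Reflection across the boundary is used for spectral clusters in \cite{SS}.

\subsection{Ingredients of the proof}

Write \eqref{ode} as $u_j''+\lambda_j^2V_ju_j=0$, where
\[
V_j:=w-n_j^2/\lambda_j^2 .
\]
The caustic of $\phi_j$ is the set $\{V_j=0\}$. Given $x\in K$ and a small $\eps$, we split $J$ according to the value $v_j$ of $V_j$ at $x$.
\begin{enumerate}
\item The terms with $|v_j|\leq\eps$ are the delicate ones, and we do not estimate them one by one. Each such $u_j$ is an approximate eigenfunction of $\frac{d^2}{dt^2}+\lambda^2w$, with eigenvalue $n_j^2$, and large squares are far apart. So these functions are almost orthogonal in $L^2(dt)$, which bounds their total contribution by $\lambda\sqrt\eps$.
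\item If $v_j<-\eps$, then $u_j^2$ is convex near $x$, and $|\phi_j(x)|^2\lesssim1$.
\item If $v_j>\eps$, we integrate by parts on an interval which starts at $x$ and contains no caustic. This gives $|\phi_j(x)|^2\lesssim\eps^{-1/2}$.
\end{enumerate}
The total is $\lambda\sqrt\eps+\lambda^{2/3}\eps^{-1/2}$, and we take $\eps=\lambda^{-1/3}$. The first two steps only require $w$ to be Lipschitz, so they hold up to $\partial\D$ by reflection. There, an energy identity replaces the third step, with $\eps^{-1}$ in place of $\eps^{-1/2}$.

\section{Spheres of revolution}

\subsection{First results}\label{sec:first}

We may assume that $\lambda$ is large, since bounded $\lambda\geq1$ involves only finitely many eigenfunctions. Fix $x\in K$, and translate the variable $t$ so that $x$ lies on $\{t=0\}$. All constants below are uniform in $x$, $\lambda$ and $j$. As $K$ avoids the poles, $w\gtrsim1$ on $[-1,1]$, and \eqref{orth} gives
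\begin{equation}\label{local}
\int_{-1}^1u_j^2\,dt\lesssim1 .
\end{equation}
Let $\lambda^{-1/3}\leq\eps\leq\lambda^{-2/9}$ and $v_j:=V_j(0)$. We split $J$ into
\[
J^0:=\{j\in J:|v_j|\leq\eps\},\qquad J^\pm:=\{j\in J:\pm v_j>\eps\}.
\]
To compute $u_j(0)$, we use test functions $\psi\in C^2([0,\ell])$ such that $\psi(0)=\psi(\ell)=\psi'(\ell)=0$. Integrating $(u_j\psi'-u_j'\psi)'$ and using \eqref{ode}, we get
\begin{equation}\label{green}
-\psi'(0)\,u_j(0)=\int_0^\ell u_j\,(\psi''+\lambda_j^2V_j\psi)\,dt .
\end{equation}

\subsubsection{Almost orthogonality of the radial functions}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R,dt)$, without the weight $w$.

\begin{lemma}\label{bessel}
For every $f\in L^2(\R)$, we have $\displaystyle\sum_{j\in J^0}|\langle u_j,f\rangle|^2\lesssim\|f\|^2$.
\end{lemma}

\begin{proof}
For $j\in J^0$ we have $n_j^2\geq\lambda_j^2(w(0)-\eps)$, so $|n_j|\geq c\lambda$ with $c>0$. The operator $H:=\frac{d^2}{dt^2}+\lambda^2w$ is self-adjoint on $L^2(\R)$, because $w$ is bounded, and \eqref{ode} says that
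\[
(H-n_j^2)u_j=(\lambda^2-\lambda_j^2)\,wu_j .
\]
Fix $n$ with $|n|\geq c\lambda$. Let $F=\sum c_ju_j$, where $j$ runs over the elements of $J^0$ with $n_j=n$, and $\sum|c_j|^2=1$. The two identities \eqref{orth} give
\[
\|(H-n^2)F\|^2\leq(\sup w)\sum|c_j|^2(\lambda^2-\lambda_j^2)^2\lesssim\lambda^2,
\qquad
\|F\|^2\leq\sum|c_j|^2\frac{\lambda_j^2}{n^2}\lesssim1 .
\]
Thus $F$ is in the domain of $H$, and
\[
|\langle F,f\rangle|=\big|\big\langle(H-n^2+i\lambda)F,\,(H-n^2-i\lambda)^{-1}f\big\rangle\big|\lesssim\lambda\,\|(H-n^2-i\lambda)^{-1}f\| .
\]
Let $\mu_f$ be the spectral measure of $f$ for $H$, whose mass is $\|f\|^2$. Taking the supremum over $(c_j)$, we obtain
\[
\sum_{j\in J^0,\ n_j=n}|\langle u_j,f\rangle|^2\lesssim\int_\R\frac{\lambda^2}{(\tau-n^2)^2+\lambda^2}\,d\mu_f(\tau).
\]
Now sum over $|n|\geq c\lambda$. The distinct values of $n^2$ are at least $c\lambda$ apart, so the sum of the integrands is bounded uniformly in $\tau$.
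\end{proof}

\subsubsection{Eigenfunctions with a caustic near the point}

\begin{lemma}\label{near}
We have $\displaystyle\sum_{j\in J^0}u_j(0)^2\lesssim\lambda\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $\ell:=1/(\lambda\sqrt\eps)$, so that $\ell\leq\eps$, and take $\psi(t):=t(1-t/\ell)^2$ in \eqref{green}. Since $V_j=v_j+(w-w(0))$,
\[
-u_j(0)=\langle u_j,f_1\rangle+\frac{\lambda_j^2v_j}{\lambda^2\eps}\langle u_j,f_2\rangle+\frac{\lambda_j^2}{\lambda^2}\langle u_j,f_3\rangle,
\]
where $f_1,f_2,f_3$ vanish outside $[0,\ell]$ and are given on this interval by
\[
f_1=\psi'',\qquad f_2=\lambda^2\eps\,\psi,\qquad f_3=\lambda^2(w-w(0))\,\psi .
\]
The coefficients are bounded for $j\in J^0$, and the $f_i$ do not depend on $j$. On $[0,\ell]$ we have $|\psi|\leq\ell$, $|\psi''|\lesssim1/\ell$ and $|w-w(0)|\lesssim\eps$. As $\lambda^2\eps\ell=1/\ell$, each $f_i$ is $O(1/\ell)$. Hence $\|f_i\|^2\lesssim1/\ell=\lambda\sqrt\eps$, and Lemma \ref{bessel} concludes.
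\end{proof}

\subsubsection{The forbidden region}

\begin{lemma}\label{forbidden}
For $j\in J^-$, we have $u_j(0)^2\lesssim1$.
\end{lemma}

\begin{proof}
Since $w$ is Lipschitz, $V_j\leq-\eps/2$ on $[-\ell,\ell]$, where $\ell=c\eps$ and $c>0$ is a small constant. On this interval,
\[
(u_j^2)''=2(u_j')^2-2\lambda_j^2V_ju_j^2\geq\lambda_j^2\eps\,u_j^2 .
\]
So the even function $y(t):=u_j(t)^2+u_j(-t)^2$ is convex there, and $y\geq y(0)$. Therefore $y''\geq\lambda_j^2\eps\,y(0)$, which gives $y(t)\geq\lambda_j^2\eps\,t^2u_j(0)^2$. Integrating over $[0,\ell]$ and using \eqref{local}, we find $u_j(0)^2\lesssim\lambda^{-2}\eps^{-4}\leq1$.
\end{proof}

\subsubsection{The allowed region}

\begin{lemma}\label{allowed}
Let $0<\ell\leq1$. Assume that, on $[0,\ell]$, the function $w$ is $C^2$ and $w\geq w(0)$. Then $u_j(0)^2\lesssim\eps^{-1/2}$ for $j\in J^+$, with a constant which also depends on $\ell$ and on a bound for $|w''|$ on $[0,\ell]$.
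\end{lemma}

\begin{proof}
On $[0,\ell]$ we have $\eps\leq V_j\lesssim1$. Set
\[
\chi:=(1-t/\ell)^2,\qquad A:=\chi V_j^{-1/4},\qquad S(t):=\lambda_j\int_0^tV_j^{1/2},\qquad\psi:=A\sin S .
\]
Then $\psi'(0)=\lambda_jv_j^{1/4}$. Since $(S')^2=\lambda_j^2V_j$ and $2A'S'+AS''=2\lambda_j\chi'V_j^{1/4}$,
\[
\psi''+\lambda_j^2V_j\psi=A''\sin S+2\lambda_j\chi'V_j^{1/4}\cos S .
\]
By \eqref{green}, \eqref{local} and the Cauchy--Schwarz inequality,
\begin{equation}\label{wkb}
v_j^{1/4}\,|u_j(0)|\lesssim\lambda^{-1}\sup_{[0,\ell]}|A''|+\Big(\int_0^\ell(\chi')^2\,V_j^{1/2}\,dt\Big)^{1/2}.
\end{equation}
The derivatives $V_j'=w'$ and $V_j''=w''$ are bounded, so $|A''|\lesssim\eps^{-9/4}\leq\lambda^{3/4}$. Hence the right-hand side of \eqref{wkb} is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Lemmas \ref{near} and \ref{forbidden}, together with \eqref{count}, give
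\begin{equation}\label{total}
\sum_{j\in J}|\phi_j(x)|^2\lesssim\lambda\sqrt\eps+\lambda^{2/3}\Big(1+\max_{j\in J^+}u_j(0)^2\Big).
\end{equation}
Changing $t$ into $-t$ if necessary, we may assume that the equator lies in $\{t>0\}$. Since $K$ avoids the equator, $w$ increases on $[0,\ell]$ for some $\ell\in(0,1]$ which depends only on $K$. So Lemma \ref{allowed} applies. With $\eps=\lambda^{-1/3}$, we obtain
\[
\sum_{j\in J}|\phi_j(x)|^2\lesssim\lambda\sqrt\eps+\lambda^{2/3}\eps^{-1/2}=2\lambda^{1-\frac16},
\]
and the theorem follows from \eqref{norm}.\qed

\section{The Euclidean disk}

We reflect across the boundary $t=0$. Put $w(t):=e^{-2|t|}$ for $t\in\R$. Extend $u_j$ to an odd function in the Dirichlet case, and to an even function in the Neumann case, and divide it by $\sqrt2$. The boundary condition makes the extension $C^1$. It solves \eqref{ode} on each half-line, so it is a $C^2$ solution on $\R$. It also satisfies \eqref{orth} with $I=\R$.

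Section \ref{sec:first} used only \eqref{ode}, \eqref{orth}, and the fact that $w$ is positive, bounded and Lipschitz on $\R$. Its lemmas, and therefore \eqref{total}, thus hold uniformly for $x$ in a compact set $K\subset\D\setminus\{O\}$. As before, we translate $t$ so that $x$ lies on $\{t=0\}$.

\subsection{$K\cap\partial\D=\emptyset$}

The function $w$ is smooth and increasing between $x$ and the boundary. So Lemma \ref{allowed} applies with $\ell$ depending only on $K$, and the computation of Section \ref{sec:proof} proves the first part of Theorem \ref{main2}.

\subsection{$K\cap\partial\D\neq\emptyset$}

We replace Lemma \ref{allowed} by a weaker bound, which holds at every point.

\begin{lemma}\label{energy}
For $j\in J^+$, we have $u_j(0)^2\leq2/\eps$.
\end{lemma}

\begin{proof}
Let $E:=\lambda_j^{-2}(u_j')^2+V_ju_j^2$. By \eqref{ode}, $E'=w'u_j^2$ except at the corner of $w$. Since $|w'|=2w$, \eqref{orth} gives $\int_\R|E'|=2$. It also shows that $E$ is integrable, so $\inf|E|=0$. Hence $v_ju_j(0)^2\leq E(0)\leq2$.
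\end{proof}

Taking $\eps=\lambda^{-2/9}$ in \eqref{total}, we obtain
\[
\sum_{j\in J}|\phi_j(x)|^2\lesssim\lambda\sqrt\eps+\lambda^{2/3}\eps^{-1}=2\lambda^{1-\frac19}.
\]
By \eqref{norm}, this proves the second part of Theorem \ref{main2}.\qed

\appendix
\section{The equator and non-simple metrics}\label{app}

The following extension is not needed for the two theorems.

\begin{proposition}
The bound of Theorem \ref{main} holds for every metric of revolution on $\sphere$ which satisfies \eqref{count}, and for every compact set $K$ which avoids the poles.
\end{proposition}

\begin{proof}
The estimate \eqref{total} is unchanged. So it is enough to choose, for each $j\in J^+$, a length $\ell$ for which the right-hand side of \eqref{wkb} is bounded; the constant in \eqref{wkb} itself does not depend on $\ell\leq1$.

Orient $t$ so that $b:=w'(0)\geq0$, and let $D\geq1$ bound $|w''|$ on $[-1,1]$, uniformly in $x\in K$. Take $\ell:=c\max(b,\sqrt{v_j})$, where the constant $c\leq1/D$ is small enough that $\ell\leq1$. For $0\leq t\leq\ell$, Taylor's formula gives
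\[
|V_j(t)-v_j-bt|\leq\tfrac12Dt^2\leq\tfrac12\max(bt,v_j),
\]
and hence $\eps/2\leq V_j(t)\lesssim\ell^2$. As $|\chi'|\leq2/\ell$, the integral in \eqref{wkb} is bounded. As $\ell\gtrsim\sqrt\eps$, we have $|\chi'|\lesssim\eps^{-1/2}$ and $|\chi''|\lesssim\eps^{-1}$, so that again $|A''|\lesssim\eps^{-9/4}\leq\lambda^{3/4}$.
\end{proof}

\end{document}
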